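\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Directed J{\'o}nsson terms in two steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lipparini's theorem that every $n$-distributive
variety is $n$-directed distributive. The same proof applies to Gumm terms
and, with no finiteness assumption, to arbitrary mixed J{\'o}nsson terms.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

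J{\'o}nsson \cite{JD} characterized congruence distributivity by a chain of
ternary terms, linked by identities which depend on the parity of the index.
Kazda, Kozik, McKenzie and Moore \cite{adjt} showed that such a chain can be
replaced by a much longer ``directed'' one. Lipparini \cite[Theorem 4.3]{L}
then proved that no increase in length is needed. His bound is sharp
\cite[Theorem 5.2(i)]{daysh}. In \cite[Problems 5.7(b)]{L} he asked for a
simpler proof, and this note provides one.

Let $n \geq 2$. A variety $\mathcal V$ is \emph{$n$-distributive} if it has
\emph{J{\'o}nsson terms} $t_0, \dots, t_n$, that is, terms for which
$\mathcal V$ satisfies
\begin{align}
\label{j1} \tag{J1}
t_0(x,y,z) &\approx x, \quad t_n(x,y,z) \approx z,
\\
\label{j2} \tag{J2}
t_i(x,y,x) &\approx x && (0<i<n),
\\
\label{j3} \tag{J3}
t_i(x,x,z) &\approx t_{i+1}(x,x,z) && (0 \leq i<n, \ i \text{ even}),
\\
\label{j4} \tag{J4}
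t_i(x,z,z) &\approx t_{i+1}(x,z,z) && (0 \leq i<n, \ i \text{ odd}).
\end{align}
Replacing \eqref{j3} and \eqref{j4} with
\begin{equation} \label{d} \tag{D}
t_i(x,z,z) \approx t_{i+1}(x,x,z) \qquad (0 \leq i<n)
\end{equation}
defines \emph{directed J{\'o}nsson terms} and \emph{$n$-directed distributive}
varieties.

As in \cite{adjt,KV,L}, we regard J{\'o}nsson terms as a zigzag path
$s_0, s_1, \dots$ from $x$ to $z$ in a digraph of binary terms. The task is to
find a directed path of the same length. The proof in \cite{L} reverses one
edge at a time and never changes the length. For this it needs a system of
auxiliary edges between distant vertices. One induction builds the system, and
a second induction restores it after each reversal; both distinguish cases
according to the position and parity of the indices.

We give up all control on the length, and recover it afterwards.
\begin{enumerate}[(1)]
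\item
If $b$ can be reached from $x$ along a directed path, then the map
$s \mapsto s(b,s(b,z))$ gets us past a backward edge at $b$. Hence
\emph{some} directed path leads from $x$ to $z$ (Proposition \ref{exist}).
\item
If a directed path $a_0, a_1, \dots$ is one edge longer than the given path,
set $b_0=x$ and $b_i=a_i(b_{i-1},z)$. Then the elements $s_i(b_i,b_{i+1})$ form
a directed path of the right length (Proposition \ref{short}).
\end{enumerate}
These two propositions and the elementary Lemma \ref{lem} make up the whole
proof; no result from the literature is used. Neither step needs the edges of
the given path to alternate. So the proof covers every pattern of orientations,
a generality reached in \cite{L} only under a local finiteness assumption.

Several ingredients come from earlier work. The rules in Lemma \ref{lem} are
taken from \cite[Proposition 3.2]{L}, which builds on \cite[Section 3]{adjt}.
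Shortening a zigzag while letting its directed part grow is the strategy of
\cite[Section 3]{adjt}, where crossing a single backward edge takes an auxiliary
``box'' and the entire chain of J{\'o}nsson terms. We cross it by means of
substitutions which occur in the proofs of \cite[Claim 4.2 and Theorem 4.3]{L}.
The recursion for the $b_i$ is also a variant of one in \cite[Claim 4.2]{L}.
What appears to be new is the shortening of one path by means of another in
step (2), and with it the separation of existence from length.

\section{Preliminaries} \label{prel}

\begin{convention} \label{conv}
A variety $\mathcal V$ is fixed, and terms which are equal in $\mathcal V$ are
identified. From now on \emph{term} means \emph{idempotent term}. Nothing is
lost, since J{\'o}nsson terms are idempotent, and so are projections and
compositions of idempotent terms.

Let $F$ be the set of binary terms in the variables $x,z$. For $s,u,v \in F$,
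the element $s(u,v) \in F$ is obtained from $s$ by substituting $u$ for $x$ and
$v$ for $z$. In particular,
\[
x(u,v)=u, \qquad z(u,v)=v, \qquad s(x,z)=s, \qquad s(u,u)=u.
\]
\end{convention}

The following notation is that of \cite{KV,L}.

\begin{definition} \label{defs}
For $u,v \in F$, write $u \dashrightarrow v$ if some ternary term $t$, called a
\emph{witness}, satisfies
\[
t(x,x,z)=u \quad \text{and} \quad t(x,z,z)=v.
\]
Write $u \rightarrow v$, or $v \leftarrow u$, if there is a witness which also
satisfies $t(x,y,x)=x$. A witness of $u \rightarrow v$ is always understood to
be of this kind. Note that $u \rightarrow v$ implies $u \dashrightarrow v$.

A \emph{path of length $k$} from $s_0$ to $s_k$ is a sequence $s_0, \dots, s_k$
in $F$ such that, for each $i=1, \dots, k$, either $s_{i-1} \rightarrow s_i$ or
$s_{i-1} \leftarrow s_i$. Vertices may be repeated. The path is \emph{directed}
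if $s_{i-1} \rightarrow s_i$ for every $i$.
\end{definition}

\begin{example} \label{ex}
(a) Given J{\'o}nsson terms $t_0, \dots, t_n$ and $0 \leq i<n$, put
$s_i=t_i(x,x,z)$ if $i$ is even and $s_i=t_i(x,z,z)$ if $i$ is odd. Then
\[
x=s_0 \rightarrow s_1 \leftarrow s_2 \rightarrow s_3 \leftarrow \cdots \ s_{n-1}=z
\]
is a path of length $n-1$, whose $i$th edge is witnessed by $t_i$.

(b) If $d_1, \dots, d_{n-1}$ witness the successive edges of a directed path
from $x$ to $z$, then $x, d_1, \dots, d_{n-1}, z$ are directed J{\'o}nsson terms.

(c) \emph{Alvin terms} $t_0, \dots, t_n$ are defined like J{\'o}nsson terms, with
``even'' and ``odd'' interchanged. They give a path as in (a) with every arrow
reversed. The witnesses of an arbitrary path from $x$ to $z$ are called
\emph{mixed J{\'o}nsson terms} \cite{daysh}.
\end{example}

\section{A substitution lemma} \label{subst}

\begin{lemma} \label{lem}
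Let $r,s,u,u',v,v' \in F$.
\begin{enumerate}[(i)]
\item
$u \rightarrow u$, \ $x \dashrightarrow u$ \ and \ $u \dashrightarrow z$.
\item
If $u \dashrightarrow v$, then $u \dashrightarrow s(v,z)$.
\item
Suppose that $u \rightarrow u'$ and $v \rightarrow v'$. Then
$s(u,v) \rightarrow r(u',v')$ in each of the following cases:
\begin{enumerate}[(a)]
\item $s=r$;
\item $s \rightarrow r$ and $u \dashrightarrow v'$;
\item $s \leftarrow r$ and $v \dashrightarrow u'$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The witnesses are $u(x,z)$, $u(x,y)$ and $u(y,z)$, respectively.

(ii) If $p$ witnesses $u \dashrightarrow v$, take $s(p(x,y,z),u(y,z))$.

(iii) Let $p$ and $q$ witness $u \rightarrow u'$ and $v \rightarrow v'$. In case
(a) take $s(p,q)$. In cases (b) and (c), let $t$ witness the arrow between $s$
and $r$, let $m$ witness the dashed arrow, and put $w=t(p,m,q)$. Then
$w(x,y,x)=t(x,m(x,y,x),x)=x$, and
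\begin{align*}
w(x,x,z)&=t(u,u,v)=s(u,v), & w(x,z,z)&=t(u',v',v')=r(u',v') && \text{in (b)},
\\
w(x,x,z)&=t(u,v,v)=s(u,v), & w(x,z,z)&=t(u',u',v')=r(u',v') && \text{in (c)}.
\qedhere
\end{align*}
\end{proof}

Below, the three cases of (iii) are called \emph{rules} (a), (b) and (c), and
item (i) is used without mention.

\section{Every path can be replaced by a directed path of the same length}
\label{main}

\begin{proposition} \label{exist}
If there is a path from $x$ to $z$, then there is a directed path from $x$ to $z$.
\end{proposition}

\begin{proof}
Write $u \leq v$ if there is a directed path from $u$ to $v$. Among all paths
$s_0, \dots, s_k=z$ with $x \leq s_0$, choose one with $k$ minimal. We must show
that $k=0$. Suppose not, and put $b=s_0$, $a=s_1$. By minimality $x \nleq a$, so
$b \leftarrow a$. Define
\[
\varphi(s)=s(b,s(b,z)) \qquad (s \in F).
\]
The map $\varphi$ fixes $z$ and preserves $\rightarrow$. Indeed, if
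$s \rightarrow r$, then rule (b) gives $s(b,z) \rightarrow r(b,z)$. Since
$b \dashrightarrow r(b,z)$ by Lemma \ref{lem}(ii), rule (b) then gives
$\varphi(s) \rightarrow \varphi(r)$.

Moreover,
\[
x \ \leq \ b(x,a) \ \leq \ b(b,a) \ \rightarrow \ a(b,a) \ \leq \
a(b,a(b,z)) = \varphi(a).
\]
The arrow comes from rule (c), since $a \rightarrow b$. The three inequalities are
the images of $x \leq b$ under the maps
\[
s \mapsto s(x,a), \qquad s \mapsto b(s,a), \qquad s \mapsto a(b,a(s,z)).
\]
These maps preserve $\rightarrow$, the first by rule (b) and the others by rule (a).

Thus the path $\varphi(s_1), \dots, \varphi(s_k)=z$ contradicts the minimality
of $k$.
\end{proof}

\begin{proposition} \label{short}
If $x$ is joined to $z$ by a path of length $k$ and by a directed path of length
$k+1$, then $x$ is joined to $z$ by a directed path of length $k$.
\end{proposition}

\begin{proof}
Let $s_0, \dots, s_k$ and $a_0 \rightarrow \dots \rightarrow a_{k+1}$ be the two
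paths. Define
\[
b_0=x, \qquad b_i=a_i(b_{i-1},z) \quad (1 \leq i \leq k+1).
\]
Then $b_0 \rightarrow a_1=b_1$. If $1 \leq i \leq k$ and $b_{i-1} \rightarrow b_i$,
then rule (b) gives $a_i(b_{i-1},z) \rightarrow a_{i+1}(b_i,z)$, that is,
$b_i \rightarrow b_{i+1}$. Hence
\[
x=b_0 \rightarrow b_1 \rightarrow \dots \rightarrow b_{k+1}=z.
\]
Also, $b_{i-1} \dashrightarrow b_{i+1}$ for $1 \leq i \leq k$, by
Lemma \ref{lem}(ii). Now set
\[
c_i=s_i(b_i,b_{i+1}) \quad (0 \leq i \leq k),
\]
so that $c_0=b_0=x$ and $c_k=b_{k+1}=z$. For $1 \leq i \leq k$ we have
\[
c_{i-1}=s_{i-1}(b_{i-1},b_i) \ \rightarrow \ s_i(b_i,b_{i+1})=c_i.
\]
If $s_{i-1} \rightarrow s_i$, this is rule (b), using
$b_{i-1} \dashrightarrow b_{i+1}$. If $s_{i-1} \leftarrow s_i$, it is rule (c),
using $b_i \dashrightarrow b_i$.
\end{proof}

\begin{theorem} \label{thm}
If there is a path of length $k$ from $x$ to $z$, then there is a directed path
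of length $k$ from $x$ to $z$.

In particular, for every $n \geq 2$, every $n$-distributive variety is
$n$-directed distributive, and so is every variety with alvin terms
$t_0, \dots, t_n$.
\end{theorem}

\begin{proof}
Any path can be lengthened by repeating its last vertex. So there are paths from
$x$ to $z$ of every length $\geq k$ and, by Proposition \ref{exist}, there is a
directed one of some length $N \geq k$. Apply Proposition \ref{short} $N-k$ times.
The second statement follows by Example \ref{ex}, with $k=n-1$.
\end{proof}

The second statement of Theorem \ref{thm} is
\cite[Theorems 4.3 and 4.5(1)]{L}. The first was proved in
\cite[Corollary 5.6]{L} for varieties whose $2$-generated free algebra is finite.
That assumption is therefore unnecessary, which answers a part of
\cite[Problems 5.7(a)]{L}.

\begin{example} \label{espl}
Proposition \ref{short} is easily written out with ternary terms, for all $n$ at
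once. Let $t_0, \dots, t_n$ be J{\'o}nsson terms and let $e_0, \dots, e_{n+1}$ be
directed J{\'o}nsson terms. Put $f_1=e_1$ and, for $1 \leq i<n$,
\begin{align*}
f_{i+1}(x,y,z)&=e_{i+1}(f_i(x,y,z),f_i(y,y,z),z),
\\
g_i(x,y,z)&=
\begin{cases}
e_{i+1}(f_i(x,y,z),f_i(y,y,z),f_i(y,y,z)) & \text{if $i$ is odd},\\
f_i(x,z,z) & \text{if $i$ is even}.
\end{cases}
\end{align*}
Here $f_i$ witnesses $b_{i-1} \rightarrow b_i$, and $g_i$ witnesses the dashed
arrow used at the $i$th edge. Hence the terms $d_i=t_i(f_i,g_i,f_{i+1})$, for
$1 \leq i<n$, together with $d_0=x$ and $d_n=z$, are directed J{\'o}nsson terms.
\end{example}

\begin{remark} \label{size}
The directed path given by Proposition \ref{exist} may have length exponential
in $k$. This has no effect on the number of terms in Theorem \ref{thm}, but we do
not claim that the final terms are shorter expressions than those in \cite{L}.
\end{remark}

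\section{Paths followed by a dashed edge} \label{gumm}

The same argument proves the companion result \cite[Theorem 4.5(2)]{L} for
congruence modular varieties. \emph{Gumm terms} $t_0, \dots, t_n$ are defined like
alvin terms, except that $t_1(x,y,x) \approx x$ is not required. They are still
idempotent, as $t_1(x,z,z) \approx x$. \emph{Directed Gumm terms} \cite{adjt} of
the same length are the two projections together with witnesses for
\[
x=c_0 \rightarrow c_1 \rightarrow \dots \rightarrow c_{n-2} \dashleftarrow z.
\]

\begin{theorem} \label{thmg}
For every $n \geq 2$, a variety with Gumm terms $t_0, \dots, t_n$ has directed Gumm
terms of the same length.
\end{theorem}

\begin{proof}
Let $Z=\{ u \in F : z \dashrightarrow u \}$, so that $z \in Z$. Gumm terms give a
path of length $n-2$ from some $e$ to $z$, where $e \dashrightarrow x$. The
bijection $u \mapsto u(z,x)$ interchanges $x$ and $z$ and reverses both kinds of
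arrows: replace a witness $t(x,y,z)$ with $t(z,y,x)$. So there is a path of length
$n-2$ from $x$ to an element of $Z$, and we need a directed one.

Observe that
\begin{equation} \label{z}
\text{if $s,v \in Z$ and $u \dashrightarrow v$, then $s(u,v) \in Z$.}
\end{equation}
Indeed, let $p$, $m$, $q$ witness $z \dashrightarrow s$, $u \dashrightarrow v$,
$z \dashrightarrow v$, respectively. Then $p(u,m,q)$ witnesses
$z=p(u,u,z) \dashrightarrow p(u,v,v)=s(u,v)$.

Now allow the paths in Section \ref{main} to end anywhere in $Z$ rather than at $z$.
Only the last vertices of the new paths have to be checked again. In
Proposition \ref{exist}, from $s_k \in Z$ we get $s_k(b,z) \in Z$ and then
$\varphi(s_k) \in Z$, by \eqref{z} and $b \dashrightarrow s_k(b,z)$. In
Proposition \ref{short}, from $a_{k+1},s_k \in Z$ we get
$b_{k+1}=a_{k+1}(b_k,z) \in Z$ and then $c_k=s_k(b_k,b_{k+1}) \in Z$, by \eqref{z}
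and $b_k \rightarrow b_{k+1}$. We conclude as in the proof of Theorem \ref{thm}.
\end{proof}

Our argument reverses all the backward edges together, and it does not deal with
dashed edges in the interior of a path. It leaves open the following part of
\cite[Problems 5.7(a)]{L}.

\begin{problem} \label{prob}
Suppose that $x$ is joined to $z$ by a sequence of edges of the forms
$\rightarrow$, $\leftarrow$ and $\dashleftarrow$. Can the vertices be chosen anew so
that one prescribed edge $\leftarrow$ becomes $\rightarrow$, while every other edge
keeps its form? By \cite[Theorem 5.4(2)]{L} this is possible when the $2$-generated
free algebra of $\mathcal V$ is finite.
\end{problem}

\begin{thebibliography}{9}

\bibitem{JD}
B. J{\'o}nsson, \emph{Algebras whose congruence lattices are distributive},
Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{adjt}
A. Kazda, M. Kozik, R. McKenzie and M. Moore,
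\emph{Absorption and directed J{\'o}nsson terms}, in: J. Czelakowski (ed.),
Don Pigozzi on Abstract Algebraic Logic, Universal Algebra, and Computer Science,
Outstanding Contributions to Logic \textbf{16}, Springer, 2018, 203--220;
arXiv:1502.01072.

\bibitem{KV}
A. Kazda and M. Valeriote,
\emph{Deciding some Maltsev conditions in finite idempotent algebras},
J. Symb. Log. \textbf{85} (2020), 539--562; arXiv:1704.05928.

\bibitem{daysh}
P. Lipparini, \emph{Day's Theorem is sharp for $n$ even}, arXiv:1902.05995.

\bibitem{L}
P. Lipparini, \emph{A short way to directed J{\'o}nsson terms},
Rep. Math. Logic \textbf{59} (2024), 79--95; arXiv:2405.02768.
Statements are numbered as in the arXiv version.

\end{thebibliography}

\end{document}
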